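# Quantum interference in chaotic maps to all orders of the ballistic σ-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long time behaviour of every order of perturbation theory in the regularized ballistic σ-model of a chaotic quantum map, with explicit error bounds and without an ansatz for the propagator. For unitary symmetry all quantum corrections to the spectral form factor die out exponentially. This excludes a long-lived Ehrenfest time correction predicted in the literature. For orthogonal symmetry every Taylor coefficient of $2\tau-\tau\ln(1+2\tau)$ is recovered in the semiclassical limit. The hypotheses are verified for nonlinear Anosov maps with a regulator of strength $\hbar^2$.

## 1. Introduction

Generic chaotic quantum systems share the spectral correlations of random matrices (RM) [1]. Two lines of theory aim to explain this. Periodic orbit theory builds the form factor from pairs of nearly identical orbits [2, 3] and has reproduced its entire short time expansion [4]. The ballistic σ-model [5] is a field theory in phase space whose uniform configuration, the 'zero mode', is equivalent to RM theory. Its difficulty lies in the other modes. They are numerous, they interact strongly, and they are not damped unless a regulator is added.

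Aleiner and Larkin [6] regularized the model by phase space diffusion of strength $g\sim\hbar$. Müller and Altland [7] argued that $g\sim\hbar^2$ suffices if the fields are multiplied by Moyal products. From an ansatz for the propagator they obtained the first quantum correction, including its onset at twice the Ehrenfest time $t_{\rm E}$. They discussed one contraction of the next order and conjectured that all higher orders are universal. The sequel [8] treats the non-uniform modes in Gaussian approximation and leaves the higher orders open. Related arguments for quantum graphs [9] estimate the size of the higher terms rather than bound them.

The literature is divided already at second order. For unitary symmetry, Tian and Larkin [10] found a correction proportional to $t_{\rm E}$ which survives up to the Heisenberg time. Brouwer, Rahav and Tian [11] found one which ends at $4t_{\rm E}$, and asked whether higher orders likewise lose their dependence on $t_{\rm E}$. Waltner and Kuipers [12] included further orbit pairs and recovered the result of [10].

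In this paper we settle these questions for the σ-model of quantum maps, keeping all modes and all contractions. Let $t_*$ be the relaxation time of the regularized dynamics. We show that beyond $2kt_*$ the $k$-th quantum correction is a polynomial in time plus an exponentially decaying remainder.

* For unitary symmetry the polynomial vanishes identically, at every order and for every value of $\hbar$. An exactly solvable example shows that the threshold $2kt_*$ is sharp.
* For orthogonal symmetry it is exactly the RM polynomial if $k\le2$. At higher orders its two leading coefficients are exact, and we bound the deviation of the others.

For perturbed cat maps with $g\sim\hbar^2$ that deviation vanishes like a power of $\hbar$. This proves, for the sum of all contractions of each order, the universality conjectured in [7]. Like that paper, ours does not address the non-perturbative part of the spectral correlations.

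We borrow several tools. The action for maps and the use of noise as a regulator are due to Zirnbauer [13]. The Dyson–Maleev variables were applied to σ-models in [14]. The separation of the zero mode goes back to Kravtsov and Mirlin [15] and was used in [8].

Section 2 collects the predictions to be tested. Section 3 defines the model, states the result and derives it. Section 4 concludes. The appendices contain the dynamical estimates and two supplements on perturbation theory.

## 2. Semiclassical Background

A quantum map is a unitary $N\times N$ matrix, with $N=1/2\pi\hbar$ on the unit torus. Time $t$ is an integer, the Heisenberg time is $N$, and $\tau\equiv t/N$. The form factor $K(t)$ is the mean squared modulus of the trace of the $t$-th power of the map.

For the circular ensembles of dimension $M\ge t$ one has $K(t)=t$ in the unitary class ($\beta=2$). In the orthogonal class ($\beta=1$),
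$$
K(t)=2t-2t\sum_{j=1}^t\frac1{M+2j-1},
$$
see [16]. We put $M=ND$ and expand, $K=\sum_kD^{-k}K_k^{\rm RM}$. Then $K_0^{\rm RM}=2t/\beta$, and for $k\ge1$
$$
K_k^{\rm RM}=0\quad(\beta=2),\qquad 
K_k^{\rm RM}=\frac{2t}{(-N)^k}\sum_{j=1}^t(2j-1)^{k-1}\quad(\beta=1).\tag{2.1}
$$
At fixed $\tau$ the last expression, divided by $N$, tends to $(-2)^k\tau^{k+1}/k$. This is the $k$-th term of $-\tau\ln(1+2\tau)$.

Semiclassically, $K_k$ is due to orbit pairs with $V$ encounters joined by $E$ links, where $E-V=k$ [4]. There are at most $2k$ passages through encounters, each lasting about $t_{\rm E}\sim\ln N$. For $\beta=1$ this leads to $K_1=-2t^2N^{-1}\Theta(t-2t_{\rm E})$ [7, 10, 11].

For $\beta=2$ the two competing predictions read, in our units,
$$
K_2=-\frac{t^2}{N^2}\big[(t-3t_{\rm E})_+-(t-4t_{\rm E})_+\big]\tag{2.2}
$$
according to [10, 12], and
$$
K_2=\frac{3t^2}{N^2}\big[(t-2t_{\rm E})_+-2(t-3t_{\rm E})_++(t-4t_{\rm E})_+\big]\tag{2.3}
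$$
according to [11]. Here $x_+=\max(x,0)$. For $t>4t_{\rm E}$ the first equals $-t^2t_{\rm E}/N^2$ and the second is zero.

## 3. Field Theoretical Formulation

### 3.1 Definition of the Model

We regularize the map by weak noise. Thus $U$ is a random unitary matrix taking finitely many values, and $\mathbb E$ is the average over them. For $\beta=1$ we require that $U^T$ and $U$ have the same distribution.

The field $Z$ is a matrix on $\mathbb C^N\otimes\mathbb C^R$, where $R$ is the number of replicas. It is real for $\beta=1$ and complex for $\beta=2$. Its row index is called retarded and its column index advanced. Products are operator products, that is, exact Moyal products of the corresponding functions on phase space. With $Z'\equiv UZU^\dagger$, the model is
$$
\mathcal Z(z)=\int_{Z^\dagger Z<1}d\mu(Z)\,e^{-DS},\qquad 
S=\frac\beta2\Big[\mathbb E\,{\rm tr}\ln(1-zZ^\dagger Z')-{\rm tr}\ln(1-Z^\dagger Z)\Big].\tag{3.1}
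$$
Here $d\mu=\det(1-Z^\dagger Z)^{-\beta NR}dZ$ is the invariant measure, and $z=e^{i\omega^+}$ contains the frequency. The parameter $D$ counts orders of perturbation theory. The conventional series has $D=1$, and appendix B.2 gives a microscopic meaning to large $D$.

Without noise, (3.1) is the replica version of the action of [13]. To compare with continuous time, take a short step
$$
U=\exp\frac i\hbar\Big(-H\delta+\sqrt{2g\delta}\sum_i\xi_iX_i\Big),\qquad z=e^{i\omega^+\delta/\hbar},\tag{3.2}
$$
with independent random signs $\xi_i$. As $\delta\to0$, $S/\delta$ tends to the ballistic action plus a regulator proportional to $g\sum_i{\rm tr}(\partial_iQ)^2$. Here $\partial_i=(i/\hbar)[X_i,\ ]$ and $Q$ is the usual σ-model field.

Our model therefore differs from that of [7] in three respects. Time is discrete, so that no energy shell has to be constructed. The replicas are bosonic. The regulator has the same quadratic form, but its higher terms respect the symmetry of the target space.

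### 3.2 Form Factor

By Hölder's inequality, ${\rm Re}\,S\ge-\frac\beta2(1-|z|)\,{\rm tr}\ln(1-Z^\dagger Z)$. For $|z|<1$ the expansion around $Z=0$ is thus a true asymptotic series in $1/D$, locally uniformly in $z$. Its coefficients are polynomials in $R$. The replica limit defines the $k$-th order $K_k$ of the form factor:
$$
\ln\frac{\mathcal Z(z)}{\mathcal Z(0)}\sim\sum_{k\ge0}D^{-k}\Big[\Big(\frac{\beta R}2\Big)^2F_k(z)+O(R^3)\Big],\qquad 
F_k(z)=\sum_{t\ge1}K_k(t)\frac{z^t}{t^2}.\tag{3.3}
$$

Gaussian integrals of total derivatives vanish. The series is therefore unchanged by any power series substitution tangent to the identity, provided the Jacobian is included. This is an algebraic identity between Taylor coefficients, so the substitution need not be real.

### 3.3 Quadratic Action

Define maps on $N\times N$ matrices by
$$
{\rm Ad}_UB=UBU^\dagger,\qquad\Phi=\mathbb E\,{\rm Ad}_U,\qquad JB=N^{-1}({\rm tr}B)\,\mathbf 1 .
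$$
They act trivially on replica indices. The map $\Phi$ is the regularized evolution operator, and $J$ projects onto the zero mode. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm of a matrix or of a map. The operator norm and trace of a map are $\|\cdot\|$ and ${\rm Tr}$.

The quadratic action is $\frac\beta2{\rm tr}\,Z^\dagger(1-z\Phi)Z$. For $\beta=1$ the condition on $U^T$ makes this form symmetric. The propagator is $D^{-1}$ times
$$
(1-z\Phi)^{-1}=\frac J{1-z}+\sum_{l\ge0}z^l(\Phi^l-J),\tag{3.4}
$$
and Gaussian integration gives the diagonal term $K_0=(2t/\beta)\,{\rm Tr}\,\Phi^t$.

We call a positive integer $t_*$ a *relaxation time* if
$$
\theta\equiv N^2\|\Phi^{t_*}-J\|\le\tfrac12.\tag{3.5}
$$

Diagrams are best estimated in a different norm. Let $\|\Psi\|_{\rm u}$ be the infimum of $\sum|c_i|$ over all representations $\Psi B=\sum c_iA_iBA_i'$ with unitary $A_i,A_i'$. This norm is submultiplicative. Both $\Phi$ and $J$ are averages of unitary conjugations, so their norms are at most one.

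Taking $A,A'$ among the $N^2$ phase space translations gives an orthogonal basis of $N^4$ maps, each of Hilbert–Schmidt norm $N$. The Cauchy–Schwarz inequality then yields $\|\Psi\|_{\rm u}\le N\|\Psi\|_2\le N^2\|\Psi\|$. Since $\Phi J=J\Phi=J$, we obtain
$$
\|\Phi^l-J\|_{\rm u}\le2\,\theta^{\lfloor l/t_*\rfloor},\tag{3.6}
$$
with the convention $0^0=1$.

### 3.4 Perturbative Expansion

We can now state our main result. Constants $C_k$ depend on $k$ only.

*Assume (3.5). For every $k\ge1$ there are time independent numbers $a_{kj}$ such that, for all $t>2kt_*$,*
$$
K_k(t)=K_k^{\rm RM}(t)+N\sum_{j=2}^{k-1}a_{kj}\tau^j+\varrho_k(t),\qquad
|\varrho_k(t)|\le C_kN^2t^{2k+3}\,\theta^{\,t/t_*-2k}.\tag{3.7}
$$
*The sum is empty for $k\le2$. For $\beta=2$ all $a_{kj}$ vanish. For $\beta=1$, if $t_*\le N$ and $\ell$ is any integer with $1\le\ell\le t_*$, then*
$$
|a_{kj}|\le C_k\,t_*^{2k}\,\epsilon,\qquad 
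\epsilon\equiv\frac1N\max\Big\{\|\Phi^\ell\|_2,\ \max_W|{\rm tr}\,W|\Big\},\tag{3.8}
$$
*where $W$ runs over products of between $1$ and $2k\ell$ values of $U$.*

Appendix A evaluates these parameters for perturbed cat maps. With $g\sim\hbar^2$ one may take $t_*=O(\ln^3N)$, $\theta\le1/N$ and $\epsilon\le2N^{-1/(96k)}$. Hence, for $\beta=1$ and every $k\ge1$,
$$
\frac{K_k(t)}N=\frac{(-2)^k}k\,\tau^{k+1}+O\big(N^{-1/(100k)}\big),\tag{3.9}
$$
uniformly for $\tau$ in compact subsets of $(0,\infty)$. If $g$ is raised to a large multiple of $\hbar^2\ln(1/\hbar)$, then $t_*=O(t_{\rm E})$. In both cases $\varrho_k=o(N^{-k})$ as soon as $t\ge(3k+3)t_*$.

The first step of the derivation reduces (3.7) to a statement about the pole of $F_k$ at $z=1$. The action has vertices ${\rm tr}(Z^\dagger Z)^n$ and $z^n\,\mathbb E\,{\rm tr}(Z^\dagger Z')^n$ with $n\ge2$. Each vertex of the second kind carries its own independent copy of $U$.

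Suppose that every line of a diagram carries a map $B\mapsto ABA'$ with unitary $A,A'$. Wick's theorem then gives a product over closed index loops, each contributing $R$ times the trace of a unitary matrix. There is at least one retarded and one advanced loop. Only connected diagrams with exactly these two loops contribute to $F_k$. Vertices from the measure carry an extra factor $R$ and drop out. By linearity, a diagram with general lines $\Psi_i$ is bounded by
$$
N^2\prod_i\|\Psi_i\|_{\rm u}\tag{3.10}
$$
times its combinatorial weight. With $V$ vertices and $E$ lines we have $k=E-V$ and $E\ge2V$, so $E\le2k$.

Now insert (3.4). Up to a constant, $F_k$ becomes a sum of at most $C_k$ terms $G(z)/(1-z)^j$, where $j$ counts the zero mode lines. A power $z^m$ in $G=\sum_mG_mz^m$ arises as $m=a+l_1+\dots+l_{E-j}$, where $a\le E$ comes from the vertices. Using $\lfloor l/t_*\rfloor\ge(l+1)/t_*-1$ we find $\sum_i\lfloor l_i/t_*\rfloor\ge m/t_*-2k$. Thus (3.6) and (3.10) give
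$$
|G_m|\le C_kN^2m^{2k-j}\theta^{\,m/t_*-2k}\qquad(m>2kt_*).
$$
In particular $F_k$ is meromorphic for $|z|<2^{1/t_*}$, and its only possible pole there is $z=1$.

For $j\ge1$ the coefficient of $z^t$ in $G/(1-z)^j$ is $\sum_{m\le t}G_m\binom{t-m+j-1}{j-1}$. Read the binomial as a polynomial in $t$ and extend the sum to all $m$. The result is the $z^t$ coefficient of the principal part at $z=1$, and the error is at most $\sum_{m>t}m^{j-1}|G_m|$. For $j=0$ there is no principal part and the error is $|G_t|$. Summing these bounds, we obtain
$$
K_k(t)=t^2\,[z^t]\big(\text{principal part of }F_k\text{ at }z=1\big)+\varrho_k(t),\tag{3.11}
$$
with $\varrho_k$ as in (3.7). It remains to compute the principal part.

### 3.5 Higher Orders of Perturbation Theory: Unitary Symmetry

Treat $Z$ and $Z^\dagger$ as independent, and introduce the Dyson–Maleev variables
$$
b=Z,\qquad p=(1-Z^\dagger Z)^{-1}Z^\dagger .
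$$
At fixed $Z$ one has $dp=(1-Z^\dagger Z)^{-1}dZ^\dagger(1-ZZ^\dagger)^{-1}$. The Jacobian is exactly the density of $d\mu$, so the new measure is flat. Moreover $(1-Z^\dagger Z)^{-1}(1-zZ^\dagger Z')=1+p\,\nabla_Ub$, where $\nabla_U\equiv1-z\,{\rm Ad}_U$. Therefore
$$
S={\rm tr}\,p(1-z\Phi)b+\sum_{n\ge2}\frac{(-1)^{n-1}}n\,\mathbb E\,{\rm tr}(p\,\nabla_Ub)^n .\tag{3.12}
$$

Each line joins a $p$ to a $b$, and each $b$ in a vertex is acted on by $\nabla_U$. Since $(\Phi-{\rm Ad}_U)J=0$, every line of every diagram carries the map
$$
\Gamma_U(z)=\nabla_U(1-z\Phi)^{-1}=1+\sum_{l\ge1}z^l\,(\Phi-{\rm Ad}_U)(\Phi^{l-1}-J).\tag{3.13}
$$
The zero mode has disappeared. By (3.6) the series converges for $|z|<2^{1/t_*}$. Hence $F_k$ has no pole for any $k\ge1$, and (3.11) proves (3.7) for $\beta=2$. In particular, the long time tail of (2.2) does not occur in the model.

The same argument applies in continuous time. In the limit (3.2), the action (3.12) divided by $\delta$ becomes
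$$
{\rm tr}\,p\,\mathcal L_\omega b-g\sum_i{\rm tr}(p\,\partial_ib)^2,\qquad 
\mathcal L_\omega=-\frac{i\omega}\hbar+\frac i\hbar[H,\ ]-g\sum_i\partial_i^2 .
$$
All lines are of the form $\partial_i\mathcal L_\omega^{-1}$, and $\partial_iJ=0$. For any finite matrices $H,X_i$ such that $e^{-t\mathcal L_0}\to J$, every quantum correction therefore decays exponentially.

For later use we enumerate the diagrams of (3.12). Label the $E$ factors $p\nabla_Ub$. The vertices are the cycles of a permutation $\gamma$ without fixed points, and the Wick pairing is a permutation $\alpha$. The index loops are the cycles of $\alpha$ and of $\gamma^{-1}\alpha$. Thus
$$
F_k(z)={\rm const}+\sum_{E=k+1}^{2k}\frac{(-1)^E}{E!}\sum_{\gamma,\alpha}\mathcal A_{\gamma\alpha}(z).\tag{3.14}
$$
Here $\gamma$ has $E-k$ cycles, both $\alpha$ and $\gamma^{-1}\alpha$ are $E$-cycles, and $\mathcal A_{\gamma\alpha}$ is the averaged contraction of $E$ maps (3.13). These conditions force $\gamma$ to be even, so all odd orders vanish.

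### 3.6 Higher Orders of Perturbation Theory: Orthogonal Symmetry

No Dyson–Maleev variables are available for $\beta=1$. Instead we use the symmetry group ${\rm O}(R,R)$ to separate the zero mode. Let $\zeta$ be a real $R\times R$ matrix, acting as the identity on $\mathbb C^N$, and let $Y$ be a real field with $JY=0$. Put
$$
Z=a(Y+\zeta)\,\mathsf M^{-1},\qquad a=(1-\zeta\zeta^T)^{-1/2},\qquad \mathsf M=(1-\zeta^T\zeta)^{-1/2}(1+\zeta^TY).
$$
This is the image of $Y$ under a Möbius transformation in ${\rm O}(R,R)$ which takes $0$ to $\zeta$. To first order, $Z=\zeta+Y$.

Let $w=1-z$, and let primes again denote conjugation by $U$. Multiplying out gives
$$
\mathsf M^T(1-Z^TZ)\mathsf M=1-Y^TY,\qquad \mathsf M^T(1-zZ^TZ')\mathsf M'=1-zY^TY'+w\Omega,
$$
$$
\Omega=\zeta^Ta^2\zeta+Y^T(a^2-1)Y'+Y^Ta^2\zeta+\zeta^Ta^2Y'.\tag{3.15}
$$
Since $\det\mathsf M'=\det\mathsf M$, the action is
$$
S=\tfrac12\,\mathbb E\,{\rm tr}\ln(1-zY^TY'+w\Omega)-\tfrac12\,{\rm tr}\ln(1-Y^TY).\tag{3.16}
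$$
We call a monomial in the expansion of $w\Omega$ an *insertion*. Each insertion has one factor $w$ and one uninterrupted string of $\zeta$'s. Insertions from the last two terms of (3.15) contain a single $Y$ and are called *odd*. Their string joins a retarded to an advanced index, whereas the other strings join indices of equal type.

Next we transform the measure. The group acts on the new coordinates by a Möbius transformation of $\zeta$ and a $\zeta$-dependent orthogonal rotation of $Y$. It thus preserves $d\mu_0(\zeta)\,dY$, where $d\mu_0=\det(1-\zeta^T\zeta)^{-R}d\zeta$. It also preserves $d\mu$, so the relative density may be evaluated at $\zeta=0$. There $dZ=dY+d\zeta-Y\,d\zeta^T\,Y$, and we obtain
$$
d\mu\propto d\mu_0(\zeta)\,dY\,\det(1-Y^TY)^{-NR}\,{\rm Det}(1-\mathcal F_Y),\qquad\mathcal F_YX=J(YX^TY).
$$
The two determinants with exponents proportional to $R$ drop out as before. The last one gives vertices $-{\rm Tr}\,\mathcal F_Y^n/n$, which carry no factor $D$. Each is a ring with $2n$ legs $Y$, closed by $n$ auxiliary lines that carry the map $J$.

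The quadratic part of (3.16) is $\frac12Nw\,{\rm tr}\,\zeta^T\zeta+\frac12{\rm tr}\,Y^T(1-z\Phi)Y$, the first trace being over replicas only. Apart from the factor $D^{-1}$, a $\zeta$-line carries $1/s$ with $s\equiv Nw$. A $Y$-line carries the regular part of (3.4).

Consider a diagram with $L$ $\zeta$-lines, $E$ $Y$-lines, $V$ vertices of the action and $r$ insertions. Then $k=L+E-V$. Every vertex of the action has at least four legs, so $L+E\le2k$.

Diagrams with $L=0$ have no pole. Those with $E=0$ make up the zero-dimensional model and sum to $K_k^{\rm RM}$ (appendix B.1). We are left with $L,E\ge1$, and treat these diagrams in three steps.

*Powers of $N$.* The Hilbert space indices follow the replica indices, except that they pass straight through each string of $\zeta$'s. Let them form $h$ closed loops. Each $\zeta$-line belongs to both replica loops. A Hilbert space loop that met no string of $\zeta$'s would thus be a third replica loop, which is excluded. So every Hilbert space loop carries the string of at least one insertion, and $h\le r$. The value of the diagram is
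$$
s^{\,r-L}\,N^{h-r}A(z),\tag{3.17}
$$
where $A$ is a weighted sum of products of $h$ normalized traces of unitary matrices. For $|z|\le2^{1/(2t_*)}$, equation (3.6) bounds the total weight of a $Y$-line by a constant times $t_*$. Hence $A$ is holomorphic in this disc and $|A|\le C_kt_*^{2k}$.

*Order of the pole.* Cutting the $\zeta$-lines splits the diagram into connected clusters $c$, and
$$
L-r=k-\sum_c(E_c+r_c-V_c).
$$
A cluster without $Y$-lines is a single vertex with $r_c\ge1$, so its term is non-negative.

Now consider a cluster with $Y$-lines. A vertex with exactly one leg $Y$ vanishes, because $JY=JY'=0$. Hence $E_c\ge V_c$. We also have $r_c\ge2$. Indeed, the total number of legs $Y$ is even, so odd insertions come in pairs. If there are none, every Hilbert space loop is either retarded or advanced. The cluster then has a loop of each kind, and each needs its own insertion.

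At least one cluster has $Y$-lines. We conclude that the pole of (3.17) has order at most $k-2$.

*Size of the coefficients.* We claim that $N^{h-r}|A|\le C_kt_*^{2k}\epsilon$ in the same disc. If $h<r$ this is immediate, because $\epsilon\ge1/N$.

If $h=r$, every loop carries exactly one insertion. A closed loop cannot change its type just once, so there are no odd insertions. The two strands of any $Y$-line or auxiliary line therefore lie on different loops. By connectedness some vertex has both $\zeta$ and $Y$ legs. Having no odd insertions, it contains a factor $Y'$, and this places a matrix $U$ on a retarded loop.

Split each $Y$-line into the terms $z^l\Phi^l$ and $-z^l\Phi^\ell J$ for $l<\ell$, and $z^l\Phi^\ell(\Phi^{l-\ell}-J)$ for $l\ge\ell$. Since $\ell\le t_*$, the total weight remains $O(t_*)$. Write the auxiliary lines as $\Phi^\ell J$. There are two cases.

* Some line contains a factor $\Phi^\ell$. Decompose everything else into unitaries. The two loops through that factor then give the trace of the map $X\mapsto\Phi^\ell(BXB')$, with $B,B'$ unitary. By Cauchy–Schwarz its modulus is at most $N\|\Phi^\ell\|_2\le N^2\epsilon$.
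* All lines are $\Phi^l$ with $l<\ell$. The retarded loop found above is then a trace of between $1$ and $E\ell\le2k\ell$ values of $U$, since transposes of values are again values. Its modulus is at most $N\epsilon$.

This proves the claim.

Finally, expand $A$ around $w=0$. By Cauchy's estimate each further power of $s$ costs a factor $O(t_*/N)$. The diagrams with $L,E\ge1$ thus have the principal part $\sum_{m=1}^{k-2}c_ms^{-m}$, with $|c_m|\le C_kt_*^{2k}\epsilon$. Since
$$
t^2\,[z^t]\,s^{-m}=\frac{N\tau^2}{(m-1)!}\prod_{i=1}^{m-1}\Big(\tau+\frac iN\Big),
$$
equation (3.11) yields (3.7) and (3.8).

### 3.7 The End of the Ehrenfest Regime

The threshold $2kt_*$ can be tested on the Walsh-quantized baker map [17]. It acts on $n$ spins, so that $N=2^n$ and $t_{\rm E}=n$:
$$
U_0(v_1\otimes\dots\otimes v_n)=v_2\otimes\dots\otimes v_n\otimes\mathsf Hv_1,
$$
where $\mathsf H$ is the Hadamard matrix. We take $U=U_0\prod_{i\le\nu}(\sigma_i^z)^{\xi_i}$, with independent fair bits $\xi_i$ and $1\le\nu\le n$. Up to conjugation by a power of $U_0$, this noise flips about $\nu/2$ of the last binary digits of both position and momentum. It thus has strength $g\sim2^\nu\hbar^2$.

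Let $(P_1,\dots,P_{2n})=(\sigma^z_n,\dots,\sigma^z_1,\sigma^x_n,\dots,\sigma^x_1)$. Products of these matrices form an orthogonal operator basis, and ${\rm Ad}_{U_0}$ sends $P_i$ to $P_{i+1}$ cyclically. The noise average annihilates exactly those products which contain some $P_i$ with $i\ge t_*\equiv2n-\nu+1$. Hence $\Phi^{t_*}=J$ and $\theta=0$.

For $\beta=2$ the line (3.13) is then a polynomial of degree $t_*$. Its leading coefficient sends $P_1$ to $\pm P_{t_*+1}$ and annihilates all other products. The sign depends only on $U$.

The power $z^{2kt_*}$ in (3.14) requires $E=2k$, so all vertices are quartic. The two signs at a vertex cancel, and $P_1$ commutes with $P_{t_*+1}$. Each vertex therefore gives $N^{-2}\,{\rm tr}(P_1P_{t_*+1})^2=1/N$. There are $(2k-1)!$ choices of $\alpha$. For each of them, and even $k$, the Harer–Zagier formula [18] gives $(2k-1)!!/(k+1)$ pairings $\gamma$ for which $\gamma^{-1}\alpha$ is a single cycle. For every even $k\ge2$ we arrive at the exact result
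$$
K_k(t)=0\quad(t>2kt_*),\qquad 
K_k(t)=\frac{(2k-1)!!}{2k(k+1)}\,\frac{t^2}{N^k}\quad(t=2kt_*).\tag{3.18}
$$

At the Aleiner–Larkin strength $\nu=n$ we have $t_*=t_{\rm E}+1$. Equation (3.18) then confirms the end point $4t_{\rm E}$ of (2.3) and extends it to all orders. At $g\sim\hbar^2$, that is $\nu=1$, we have $t_*=2t_{\rm E}$, and $K_2$ ends only at $8t_{\rm E}$. In this example the regulator thus does affect how long the quantum corrections last.

## 4. Conclusions and Outlook

We have determined the long time behaviour of all orders of the regularized ballistic σ-model. The dynamics enters only through a relaxation time and, for orthogonal symmetry, through the short time quantity $\epsilon$. In neither class does the $k$-th order contain a persistent term of the form $t^kt_{\rm E}/N^k$. For unitary symmetry no correction of any kind persists, which answers the question raised in [11] within this model.

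Several things have not been shown. We have not located the step at which the calculations [10, 12] depart from our result, and we have no closed expression for $K_k$ at times below $2kt_*$. We do not claim that the orthogonal coefficients $a_{kj}$ vanish at finite $N$; they are the analogues of the corrections found in [15]. Continuous time has been treated for $\beta=2$ only.

Above all, our statements hold order by order. Appendix B.2 sums the unitary series for large $D$, but neither the sum at $D=1$ nor the regime beyond the Heisenberg time is controlled. The unperturbed cat map satisfies all our hypotheses, although its own spectrum is not universal [19]. A proof of universality for individual systems will therefore need information that the perturbation series does not contain, in line with the findings of [20].

## Appendix A. Regularization

Write $e(x)=e^{2\pi ix}$. We consider the noisy perturbed cat map
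$$
U_{jj'}=\frac1{\sqrt N}\,e\Big(\frac{j^2-jj'+j'^2+\xi j+\xi'j'}N+Nf\big(\tfrac jN\big)+Nf\big(\tfrac{j'}N\big)\Big).
$$
The function $f$ is real, has period one, and is holomorphic on $|{\rm Im}\,q|\le1$ with $|f'|\le\eta^2$ there. Here $\eta$ is a sufficiently small absolute constant. The classical limit is the Anosov map $q_{t+1}+q_{t-1}=4q_t+2f'(q_t)$.

Each of $\xi,\xi'$ is an independent sum of $\kappa\ge1$ fair bits. These are momentum kicks in units of $2\pi\hbar$, so $g\sim\kappa\hbar^2$. Transposition exchanges $\xi$ and $\xi'$, as required for $\beta=1$. Throughout, $N$ is large and $C,c$ are absolute constants.

Quantum relaxation times of linear maps, and of nonlinear maps at much stronger noise, were studied in [21]. Below we adapt the anisotropic norms of classical hyperbolic dynamics [22].

Let $\mathsf P$ be the cyclic shift and $\mathsf Q={\rm diag}\,e(j/N)$. We use the operator basis $T_n=\mathsf P^{n_1}\mathsf Q^{n_2}$, $n\in\mathbb Z_N^2$, with representatives of least modulus and $|n|=\max(|n_1|,|n_2|)$.

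Put $\mathsf V={\rm diag}\,e(j^2/N+Nf(j/N))$ and let $\mathsf F$ be the Fourier matrix. Conjugation by $\mathsf V$ changes neither $\theta$ nor $\epsilon$, and turns $U$ into $\mathsf Q^\xi\mathsf V^2\mathsf F\mathsf Q^{\xi'}$. Up to phases, ${\rm Ad}_U$ then makes the transitions
$$
(n_1,n_2)\to(n_2,\ 4n_2-n_1+r),\qquad r\in\mathbb Z,\tag{A.1}
$$
with amplitudes $c_{n_2}(r)$. Here $c_d(r)$ is the $r$-th Fourier coefficient of $e(2N[f(q+d/N)-f(q)])$.

In the strip this function differs from $1$ by at most $e^{4\pi\eta^2|d|}-1\le\eta\,e^{4\pi\eta|d|}$. Shifting the contour gives
$$
|c_d(r)|\le\lambda(r)\,e^{4\pi\eta|d|},\qquad\lambda(0)=1,\quad\lambda(r)=\eta\,e^{-2\pi|r|}\ \ (r\ne0).\tag{A.2}
$$
In particular $|c_d(r)|\le\eta e^{-\pi|r|}$ if $|r|>|d|$.

The averaged map $\Phi$ first multiplies $T_n$ by a number of modulus $|\cos(\pi n_1/N)\cos(\pi n_2/N)|^\kappa$. It then performs the unitary step (A.1).

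### A.1 Relaxation Time

Let $\chi$ project onto the modes with $0<|n|\le N/12$. Assign to them the levels
$$
j(n)=\lfloor\log_2|n|\rfloor+1\quad\text{if }|n_2|\ge|n_1|,\qquad j(n)=-\lfloor\log_2|n|\rfloor\quad\text{otherwise}.
$$
For a transition $n\to n'$ between such modes put $r_0=n_2'-4n_2+n_1$. Then $|r_0|\le N/2$, so every $r\equiv r_0$ modulo $N$ has $|r|\ge|r_0|$.

If $|r_0|\le|n_2|$, the level increases. Indeed, $|n_1|\le|n_2|$ implies $|n_2'|\ge2|n_2|$, and $|n_2'|<|n_2|$ implies $|n_1|>2|n_2|$. In the remaining case $j(n)\le0<j(n')$.

A transition with $j(n')\le j(n)$ therefore has $|r_0|>|n_2|$. It also has $|n_1|\le|n_2|$ or $|n_2'|<|n_2|$, so that $|n|,|n'|\le6|r_0|$. By (A.2) its amplitude is at most $C\eta\,e^{-\pi(|n|+|n'|)/12}$.

Let $\Pi_j$ project onto level $j$, and consider the norm $\sum_j4^{-j}\|\Pi_jB\|_2$. The blocks of $\chi\Phi\chi$ which raise the level are contractions, so together they have norm at most $\sum_{i\ge1}4^{-i}=1/3$. Since $4^{j(n)-j(n')}\le4|n|^2|n'|^2$, the other blocks contribute at most $C\eta\le1/6$. The weighted norm lies between $N^{-2}\|B\|_2$ and $N^2\|B\|_2$. With $T=\lceil8\log_2N\rceil$ we obtain
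$$
\|(\Phi\chi)^T\|\le N^42^{1-T}\le2N^{-4}.
$$

Now let $B$ be traceless with $\|B\|_2=1$, and put $B_t=\Phi^tB$. Non-zero modes outside the range of $\chi$ are multiplied by at most $\rho=\cos^\kappa(\pi/12)$ in modulus. Iterating $B_{t+1}=\Phi\chi B_t+\Phi(1-\chi)B_t$ gives
$$
\|B_T\|_2\le2N^{-4}+\rho\sum_{t<T}\|(1-\chi)B_t\|_2.\tag{A.3}
$$
For $\kappa\ge C\ln N$ the right side is at most $N^{-3}$. In that case $t_*=T$ is a relaxation time with $\theta\le1/N$.

For arbitrary $\kappa\ge1$ we use
$$
(1-\rho^2)\|(1-\chi)B_t\|_2^2\le\|B_t\|_2^2-\|B_{t+1}\|_2^2 .
$$
With $x=\|B_T\|_2$, (A.3) and Cauchy–Schwarz give $x\le\frac12+C\sqrt{T(1-x^2)}$. Hence $x\le1-c/T$. After $O(T\ln N)$ repetitions we reach $\theta\le1/N$, with $t_*=O(\ln^3N)$.

### A.2 Short Times

Put $\Lambda=\lfloor N^{1/4}\rfloor$. Consider $t\le\frac1{12}\log_2N$ steps (A.1), starting from a mode with $|n|\le\Lambda$. We allow the $i$-th step to be followed by a shift of $n_2$ by $\Delta_i\in\{0,\pm1\}$.

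For fixed $r$, (A.1) is a permutation of the modes. Dropping the transitions with $|r|>|n_2|+\Lambda$ thus changes each step by at most $e^{-\Lambda}$ in operator norm. Along the remaining paths $\max(|n|,\Lambda)$ grows at most eightfold per step. It stays below $N^{1/2}$, so the labels may be treated as integers.

A closed path is a $t$-periodic integer sequence $d$ with
$$
r+\Delta=\mathcal Kd,\qquad(\mathcal Kd)_i=d_{i+1}-4d_i+d_{i-1}.
$$
Its amplitude has modulus $\prod_i|c_{d_i}(r_i)|$. In both the $\ell^1$ and the $\ell^\infty$ norm, $\|\mathcal Kd\|\ge2\|d\|$. For given $\Delta$ the sequence $r$ therefore determines $d$. By (A.2) the amplitude is at most
$$
v(r)=\prod_i\lambda(r_i)\,e^{2\pi\eta(|r_i|+1)},\qquad\text{where}\quad\sum_{r\in\mathbb Z^t}v(r)\le e^{C\eta t}.\tag{A.4}
$$

First let $W$ be a product of $t\ge1$ values of $U$. We have ${\rm tr}\,W={\rm tr}(WB)$ with $B=\Lambda^{-1}\sum_{m=1}^\Lambda W^\dagger\mathsf Q^mW\mathsf Q^{-m}$. Cauchy–Schwarz gives
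$$
\Big|\frac{{\rm tr}\,W}N\Big|^2\le\frac{{\rm tr}\,BB^\dagger}N\le\frac1\Lambda\sum_{|m|<\Lambda}\Big|\frac{{\rm tr}(\mathsf Q^{-m}W\mathsf Q^mW^\dagger)}N\Big|\le\frac{e^{C\eta t}+1}\Lambda\le N^{-1/5},
$$
because the terms of the sum are amplitudes of closed paths with $\Delta=0$.

Next we bound $\|\Phi^\ell\|_2$ for $\ell=\lfloor(\log_2N)/(24k)\rfloor$. By convexity of the norm we may freeze all noise except one bit $\xi_i$ in the left factor of each step. The squared norm is then $\mathbb E|{\rm tr}\,W\tilde W^\dagger|^2$, where $W,\tilde W$ are built from independent bit sequences $\xi,\tilde\xi$.

The quantity $N^{-1}{\rm tr}\,W\tilde W^\dagger$ is the return amplitude of the mode $n=0$, with shifts $\Delta=\xi-\tilde\xi$. For given $r$ and $\tilde\xi$, at most one $\xi$ allows a closed path. Two such sequences would differ by $\mathcal Kd$ with $\|\mathcal Kd\|_\infty\le1$, which forces the integer sequence $d$ to vanish. Thus (A.4) gives
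$$
\mathbb E\,\big|N^{-1}{\rm tr}\,W\tilde W^\dagger\big|\le2^{-\ell}e^{C\eta\ell}+O(\ell e^{-\Lambda})\le2^{-\ell/2}.
$$
The amplitude has modulus at most one, so $\|\Phi^\ell\|_2/N\le2^{-\ell/4}$. Together the two estimates give $\epsilon\le2N^{-1/(96k)}$.

## Appendix B. Perturbation Theory

### B.1 The Zero Mode

Set $Y=0$ in (3.16), and put $M=ND$ and $X=\zeta^T\zeta$. The partition function is proportional to
$$
\int_{0<X<1}dX\,\det X^{-1/2}\det(1-X)^{M/2-R}\det(1-zX)^{-M/2}.
$$
This is Euler's integral for the hypergeometric function of matrix argument [23]. Normalized to one at $z=0$, it equals
$$
\sum_\lambda\frac{(R/2)_\lambda\,(M/2)_\lambda}{(\frac{M+1}2)_\lambda}\,\frac{C_\lambda(\mathbf 1_R)}{|\lambda|!}\,z^{|\lambda|}.\tag{B.1}
$$
Here $\lambda$ runs over partitions, $C_\lambda$ is the zonal polynomial and $(x)_\lambda$ the generalized Pochhammer symbol.

We use three further standard facts [23]:

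* $\det(1-xu)^{-R/2}=\sum_\lambda(R/2)_\lambda C_\lambda(xu)/|\lambda|!$.
* The $C_\lambda(u)$ are orthogonal over the circular orthogonal ensemble of dimension $M$, with squared norms $|\lambda|!\,C_\lambda(\mathbf 1_M)/(\frac{M+1}2)_\lambda$.
* $C_\lambda(\mathbf 1_M)$ is $(M/2)_\lambda$ times a number independent of $M$.

They show that (B.1) is the ensemble average of $|\det(1-\sqrt z\,u)|^{-R}$. Its coefficient of $R^2z^t$ is $K(t)/4t^2$. The diagrams with $E=0$ therefore give exactly (2.1).

### B.2 Summation of the Unitary Series

Let $U_1,\dots,U_D$ be a list in which the values of $U$ occur with their probabilities, assumed rational. Let $u$ be Haar distributed on ${\rm U}(D)$, and put
$$
\hat U=\Big(\sum_{c=1}^DU_c\otimes|c\rangle\langle c|\Big)(\mathbf 1\otimes u),\qquad K(t;D)=\big\langle|{\rm tr}\,\hat U^t|^2\big\rangle_u .
$$
This is a closed quantum system in which an internal degree of freedom selects the kick. We show that, under (3.5),
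$$
|K(t;D)-t|\le CN^2t^2\,2^{-t/t_*}\qquad\text{for }D\ge Ct^3,\tag{B.2}
$$
with an absolute constant $C$.

For $D\ge2NR$ and $0\le z<1$, the bosonic colour–flavour transformation [13, 24] gives
$$
\big\langle|\det(1-\sqrt z\,\hat U)|^{-2R}\big\rangle_u=\mathcal Z(z)/\mathcal Z(0)\qquad(\beta=2).
$$
The $z^t$ coefficient on the left is a polynomial in $R$ of degree at most $2t$, whose $R^2$ coefficient is $K(t;D)/t^2$. Interpolation in $R$ shows that $\sum_kD^{-k}K_k(t)$ is the large $D$ expansion of $K(t;D)$.

By the Weingarten formula, $K(t;D)$ is a sum of $t!^2$ terms. Each is the product of a Weingarten function, a power $D^m$ with $m\le t$, and a $D$-independent number of modulus at most $N^2$. The Weingarten function is a matrix element of $\prod_{i\le t}(D+\mathcal J_i)^{-1}$, where the Jucys–Murphy elements $\mathcal J_i$ have norm less than $t$ [25].

Hence $K(t;D)$ is holomorphic and bounded for $|D|\ge t$, and its expansion converges there. On $|D|=2t$ it is at most $N^2t!^2\,2^t$. Cauchy's estimate gives $|K_k|\le N^2(4t^3)^k$ for $k\ge t$.

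For $1\le k\le t$ we use (3.14). There are at most $(E-1)!$ choices of $\alpha$. The number of permutations with $E-k$ cycles is the $k$-th elementary symmetric function of $1,\dots,E-1$, which is at most $(E^2/2)^k/k!\le(2ek)^k$. The time $t$ can be distributed over the lines in at most $(t+1)^{2k}$ ways. By (3.6), the $z^l$ coefficient of (3.13) has norm $\|\cdot\|_{\rm u}$ at most $8\cdot2^{-l/t_*}$.

Combining the two ranges of $k$ and using (3.10), we find
$$
|K_k(t)|\le N^2t^2\,2^{-t/t_*}(Ct^3)^k\qquad(k\ge1).
$$
Also $|K_0-t|\le tN^2\|\Phi^t-J\|_{\rm u}\le4tN^22^{-t/t_*}$. Summing the geometric series proves (B.2).
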